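\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kr}{\Bbbk}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sus}{\subseteq}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Regularity of edge ideals in different characteristics]
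{Regularity of bipartite edge ideals in different characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 05E40; Secondary: 20F55}

\begin{abstract}
We show that the regularity of an edge ideal can depend on the
characteristic by an arbitrarily large factor. For each prime $p$ there
are bipartite graphs, and gap-free graphs, whose regularity in
characteristic $p$ exceeds a power $1+\epsilon$ of their regularity in
all other characteristics. They come from a substitution of graphs, for
which we prove an exact regularity formula. Consequently the ratio of
integral to rational virtual cohomological dimension is unbounded among
right-angled Coxeter groups, even among the hyperbolic ones.
\end{abstract}

\maketitle

\section*{Introduction}
D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite{DFN} reduced the multigraded
Betti numbers of letterplace ideals to those of edge ideals of bipartite
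graphs. As an obstacle to describing the resolutions further, they pointed
out that these numbers depend on the field \cite[Remark 3.6]{DFN}. This
raises the question of how far the field can change the shape of the
resolution of an edge ideal. In this article we:
\begin{itemize}
\item Define a substitution of a bipartite graph into a graph, and compute
its regularity over every field, Sections \ref{sec:Top} and \ref{sec:Sub},
\item Use it to show that the field can change the regularity by an
unbounded factor, Section \ref{sec:Char}.
\end{itemize}

For a graph $G$ let $I(G)$ be its edge ideal in a polynomial ring $S$ over
a field $\kr$, and write $\reg_\kr G$ for the regularity of $S/I(G)$. The
graph is {\it gap-free} if no two disjoint edges form an induced subgraph.
Equivalently $I(G)$ is linearly presented \cite[Thm.~2.1]{EGHP}.

Katzman \cite{Kat} found the smallest graphs whose Betti numbers depend on
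the field. Answering a question of Herzog, Dalili and Kummini \cite{DK}
gave a bipartite example. A flag triangulation of the real projective plane
gives a graph of regularity $3$ in characteristic two and $2$ otherwise.
Disjoint unions make the difference as large as one likes, but leave the
ratio at $3/2$. We know of no published example with a larger ratio.

\begin{main}
For every prime $p$ there is an integer $N$ with the following property.
For each $t\geq 0$ there is a bipartite graph $G$, and also a gap-free
graph $G$, such that
\[ \reg_\kr G\geq N^t \ \text{ if } \chr\kr=p, \qquad
   \reg_\kr G< 2(N-1)^t \ \text{ if } \chr\kr\neq p. \]
For $p=2$ one may take $N=16$.
\end{main}

It follows that, up to scaling and approximation, the universal coefficient
theorem is the only constraint on the function $\kr\mapsto\reg_\kr G$, see
Corollary \ref{cor:profile}. The projective dimension of an edge ideal
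behaves differently: it changes by a factor less than two, see Proposition
\ref{pro:pd}.

\medskip
By work of Constantinescu, Kahle and Varbaro \cite{CKV}, the problem is also
one about right-angled Coxeter groups. Bestvina and Mess \cite{BM} and
Dranishnikov \cite{Dr} constructed Coxeter groups of virtual cohomological
dimension $3$ over $\mathbb Z$ and $2$ over $\QQ$, and the problem list
\cite{Kap} asks whether hyperbolic groups can go past this ratio. Corollary
\ref{cor:Cox} shows that there is no bound on the ratio, already for
hyperbolic right-angled Coxeter groups.

\medskip
To obtain the above we attach to a graph $H$ and a bipartite graph $B$ a
graph $H[B]$, which is bipartite if $H$ is. We prove that
\begin{equation}\label{eq:intro}
\reg_\kr H[B]=\max\{\, j-i+j\cdot\reg_\kr B \mid
\beta_{i,j}(S/I(H))\neq 0\,\}.
\end{equation}
So a Betti number of $H$ in the highest degree $j$, present only in
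characteristic $p$, has an effect proportional to $\reg_\kr B$. Iterating
gives the theorem.

We mention the earlier ideas behind this. Amplifying a gap by repeated
composition is standard for Boolean functions \cite{NS}, and Betti numbers
of compositions of simplicial complexes were computed by Ayzenberg
\cite{Ay}. Composition however raises the degrees of the generators. The
point of \eqref{eq:intro} is that $H[B]$ is again a graph. What makes this
possible is the cycles without squares of Januszkiewicz and
\'Swi\k{a}tkowski \cite{JS}.

\medskip
The paper is organized as follows. Section \ref{sec:Pre} fixes notation
and recalls basic facts. Section \ref{sec:Top} contains the topological
results. In Section \ref{sec:Sub} we prove \eqref{eq:intro}, and in Section
\ref{sec:Char} the Main Theorem and its consequences.

\section{Edge ideals and their regularity}\label{sec:Pre}

All graphs and simplicial complexes are finite. For a simplicial complex
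$Y$ let $\cC(Y)$ be its augmented chain complex over $\kr$, with a face $F$
placed in degree $|F|$. Its homology is
\[ \cH_q(Y)=\tilde H_{q-1}(Y;\kr). \]
We call $Y$ {\it acyclic} if all $\cH_q(Y)$ vanish. We write $Y_{|W}$ for
the restriction of $Y$ to a set $W$, and $2^E$ for the simplex on $E$. This
simplex is acyclic unless $E=\emptyset$, in which case $\cC(2^E)$ is $\kr$
in degree zero.

The independent sets of a graph $G$ form a simplicial complex $\Delta(G)$
with Stanley--Reisner ideal $I(G)$. We use the following properties.

\medskip
\noindent 1. By Hochster's formula
$\beta_{|W|-q,W}(S/I(G))=\dim_\kr\cH_q(\Delta(G)_{|W})$. Hence
\[ \reg_\kr G=\max\{q\mid \cH_q(\Delta(G)_{|W})\neq0\text{ for some }W\}.\]

\noindent 2. Regularity is additive on disjoint unions of graphs.

\medskip
\noindent 3. By the universal coefficient theorem $\reg_\kr G$ depends only
on $\chr\kr$. It is at least $\reg_\QQ G$, with equality in all but
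finitely many characteristics.

\medskip
We often use the following device. Suppose the basis elements of a chain
complex carry {\it labels} in a finite poset, and the boundary of a basis
element only involves elements with smaller or equal label. A linear
extension of the poset then gives a filtration of the complex. Its
quotients, the {\it pieces}, are spanned by the elements with a fixed label.
If the complex has nonzero homology in degree $q$, then so does some piece.

\section{Topological results}\label{sec:Top}

\subsection{Chain complexes from bipartite graphs}
Let $B$ be a bipartite graph with sides $U$ and $C$. For $A\sus U$ let
$D(A)\sus C$ be its set of neighbours. Given $U'\sus U$ and $C'\sus C$, let
$T(U',C')$ be the quotient of $\cC(2^{U'})$ by the span of the sets $A$ with
$C'\not\sus D(A)$. The following is a chain level form of
\cite[Thm.~4.7]{DK} and \cite[Prop.~2.4]{DFN}.

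\begin{lemma}\label{lem:T}
We have $H_q(T(U',C'))\cong\cH_q(\Delta(B)_{|U'\cup C'})$. So $\reg_\kr B$
is the highest degree in which some $T(U',C')$ has homology.
\end{lemma}

\begin{proof}
Label a face $F$ of $\Delta(B)_{|U'\cup C'}$ by $A=F\cap U'$. If
$C'\sus D(A)$ then $F=A$, and these faces span the quotient complex
$T(U',C')$. The other faces span the kernel. Its pieces are shifts of the
complexes $\cC(2^{C'\setminus D(A)})$, which have no homology.
\end{proof}

\subsection{Complexes lying over a simplicial complex}
Let $K$ be a simplicial complex whose faces are subsets of $[n]$.

\begin{lemma}\label{lem:link}
If $\sigma\in K$ and $\cH_a(\lk_K\sigma)\neq0$, then $\cH_{a'}(K_{|W})\neq0$
for some $a'\geq a$ and some $W\supseteq[n]\setminus\sigma$.
\end{lemma}

\begin{proof}
This is clear for $\sigma=\emptyset$. Otherwise take $v\in\sigma$ and let
$L=\lk_Kv$. By induction $\cH_{a'}(L_{|W})\neq0$ for some $a'\geq a$ and
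some $W$ with $[n]\setminus\sigma\sus W\sus[n]\setminus\{v\}$. Now use the
exact sequence
\[ \cH_{a'+1}(K_{|W\cup\{v\}})\to\cH_{a'}(L_{|W})\to\cH_{a'}(K_{|W}).
\qedhere \]
\end{proof}

Let $Y$ be another simplicial complex. Let $s\colon Y\to K$ be an inclusion
preserving map between the sets of faces, with $s(\emptyset)=\emptyset$.
For $\sigma\in K$ we get a subcomplex
\[ Y_\sigma=\{F\in Y\mid s(F)\sus\sigma\}. \]
The following is a variant of the spectral sequence of a covering.

\begin{proposition}\label{pro:over} \
\begin{itemize}
\item[a.] If $\cH_q(Y)\neq0$, there are $\sigma\in K$ and $a+b=q$ with
$\cH_a(\lk_K\sigma)\neq0$ and $\cH_b(Y_\sigma)\neq0$.
\item[b.] Let $Y'_\sigma\sus Y_\sigma$ be subcomplexes which increase with
$\sigma$ and are acyclic for $\sigma\neq\emptyset$. If $\cH_a(K)\neq0$ and
the map $\cH_b(Y'_\emptyset)\to\cH_b(Y_\emptyset)$ is nonzero, then
$\cH_{a+b}(Y)\neq0$.
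\end{itemize}
\end{proposition}

\begin{proof}
For $\sigma\sus\tau$ let $[\sigma,\tau]$ be the cell of the cube $[0,1]^n$
where the coordinates in $\sigma$ are $1$ and those outside $\tau$ are $0$.
Tensor $\cC(Y)$ with the cellular chain complex of the cube, and let $\cD$
be the span of the elements
\[ F\otimes[\sigma,\tau]\quad\text{with }\tau\in K,\ F\in Y_\sigma. \]
The faces of $[\sigma,\tau]$ are the cells $[\sigma',\tau']$ with
$\sigma\sus\sigma'\sus\tau'\sus\tau$, so $\cD$ is a subcomplex.

The augmentation of the cube gives a map $\cD\to\cC(Y)$. Label both sides
by $F$. The piece of $\cD$ with label $F$ is a shift of the cellular chain
complex of the union of the cells $[s(F),\tau]$ with $s(F)\sus\tau\in K$.
This union is star-shaped about the vertex $[s(F),s(F)]$. So the map is a
quasi-isomorphism on each piece, and $H_q(\cD)\cong\cH_q(Y)$.

Now label $\cD$ by $\sigma$ instead, ordered by reverse inclusion. Sending
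$[\sigma,\tau]$ to $\pm(\tau\setminus\sigma)$ identifies the piece with
label $\sigma$ with $\cC(Y_\sigma)\otimes\cC(\lk_K\sigma)$. The K\"unneth
formula gives part a.

For part b let $\cD'\sus\cD$ be spanned by the elements with
$F\in Y'_\sigma$. Projecting onto the pieces with label $\emptyset$ gives a
commutative square
\[ \begin{matrix}
\cD' & \longrightarrow & \cC(Y'_\emptyset)\otimes\cC(K)\\
\downarrow & & \downarrow\\
\cD & \longrightarrow & \cC(Y_\emptyset)\otimes\cC(K).
\end{matrix} \]
The other pieces of $\cD'$ have no homology, so the top map is a
quasi-isomorphism. The right map is nonzero on homology in degree $a+b$.
Hence $H_{a+b}(\cD)\neq0$.
\end{proof}

\subsection{Coloured cycles without squares}
A simplicial complex $\Sigma$ is {\it $C$-coloured} if each vertex has a
colour in the set $C$, and the vertices of each face have distinct colours.
A {\it chamber} is a face in which all colours occur. A {\it cycle} is a
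nonzero function $z$ from the chambers to $\kr$ such that
\[ \sum_{x\supseteq f}z(x)=0 \]
for every face $f$ which misses exactly one colour. A {\it square} is an
induced $4$-cycle of the $1$-skeleton. The complex is {\it flag} if every
set of pairwise adjacent vertices is a face.

The next result is due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. We
include a short proof, which combines their retractions with Otto's method
\cite{Ot} of letting a group act on amalgams of its subgroups.

\begin{proposition}\label{pro:JS}
For every nonempty finite set $C$ there is a $C$-coloured flag complex
without squares, which has a cycle over every field.
\end{proposition}

\begin{proof}
{\it The groups.} We construct finite groups $\Gamma_L$ for $L\sus C$,
generated by involutions $g_c$ for $c\in L$, such that:
\begin{itemize}
\item[$(*)$] For $M\sus L$ there is a homomorphism $\Gamma_M\to\Gamma_L$
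with $g_c\mapsto g_c$, and a homomorphism $\rho_M\colon\Gamma_L\to\Gamma_M$
sending $g_c$ to $g_c$ if $c\in M$ and to $1$ otherwise.
\end{itemize}
Given $(*)$ we may consider $\Gamma_M$ as a subgroup of $\Gamma_L$.
Applying $\rho_I$ shows that $\Gamma_I\cap\Gamma_J=\Gamma_{I\cap J}$ for
$I,J\sus L$.

Let $\Gamma_\emptyset$ be trivial and let $\Gamma_{\{c\}}$ have order two.
Suppose $|L|\geq2$ and that $(*)$ holds for all proper subsets of $L$. For
$I,J\subsetneq L$ let $\Omega(I,J)$ be the union of the sets $\Gamma_I$ and
$\Gamma_J$, glued along $\Gamma_{I\cap J}$. For $c\in L$ let $g_c$ act by
right multiplication on $\Gamma_I$ if $c\in I$, by right multiplication on
$\Gamma_J$ if $c\in J$, and trivially on the remaining points. Define
$\Gamma_L$ to be the group generated by these permutations, acting on the
right on the disjoint union of all the $\Omega(I,J)$.

We check $(*)$ for $M\subsetneq L$. The action on $\Omega(M,M)=\Gamma_M$
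gives $\rho_M$. It remains to show that a word $w$ in the $g_c$, $c\in M$,
which is trivial in $\Gamma_M$, acts trivially on each orbit
$O\sus\Omega(I,J)$ of these generators.

If $O$ misses $\Gamma_{I\cap J}$, it lies on one side, say in $\Gamma_I$.
Then $w$ acts on $O$ as right multiplication by $\rho_{I\cap M}(w)=1$.
Suppose $O$ meets $\Gamma_{I\cap J}$. Left multiplication by
$\Gamma_{I\cap J}$ commutes with the action, so we may assume $1\in O$.
Then $O=\Gamma_{I\cap M}\cup\Gamma_{J\cap M}$. Both these groups meet
$\Gamma_{I\cap J}$ in $\Gamma_{I\cap J\cap M}$, so $O$ is a copy of
$\Omega(I\cap M,J\cap M)$. This is either $\Gamma_M$ itself, or a point, or
one of the sets used to define $\Gamma_M$. In each case $w$ acts trivially.

\medskip
{\it The complex.} Let $\Gamma=\Gamma_C$. The vertices of $\Sigma$ of
colour $c$ are the left cosets of $\Gamma_{C\setminus\{c\}}$ in $\Gamma$.
A set of vertices is a face if the cosets have a common element. Since
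$\Gamma_I\cap\Gamma_J=\Gamma_{I\cap J}$, the chambers correspond
bijectively to the elements of $\Gamma$, and a face missing only the colour
$c$ lies in exactly two chambers, of the form $g$ and $gg_c$. The maps
$\rho_{\{c\}}$ give a homomorphism $\Gamma\to\{\pm1\}$ sending each $g_c$
to $-1$. This is a cycle.

\medskip
{\it It is flag.} Call the cosets $g\Gamma_I$ standard. Consider three
standard cosets which meet pairwise. After a translation they are
$\Gamma_I$, $\Gamma_J$ and $a\Gamma_M=b\Gamma_M$, with $a\in\Gamma_I$ and
$b\in\Gamma_J$. Applying $\rho_I$ to $a^{-1}b\in\Gamma_M$ gives
$a^{-1}\rho_I(b)\in\Gamma_M$, and so $\rho_I(b)$ lies in all three cosets.
A nonempty intersection of standard cosets is standard. So by induction
any number of standard cosets which meet pairwise have a common element.

\medskip
{\it It has no squares.} Suppose the cosets $\alpha,\beta,\alpha',\beta'$
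form a square, with $\alpha\cap\alpha'$ and $\beta\cap\beta'$ empty. We may
assume $\alpha=\Gamma_I$ and $\beta=\Gamma_J$, with $I,J\subsetneq C$.
Write $\beta'=a\Gamma_{J'}$ with $a\in\alpha$, and choose
$g\in\alpha'\cap\beta'$. The subset $a\Gamma_{I\cap J'}$ of $\Gamma_I$ lies
in $\beta'$, so it misses $\Gamma_{I\cap J}$. As a subset of $\Omega(I,J)$
it is therefore stable under $\Gamma_{J'}$. Since $g\in a\Gamma_{J'}$, the
element $g$ moves the point $1\in\Omega(I,J)$ into
$\Gamma_I\setminus\Gamma_{I\cap J}$. By symmetry it also moves this point
into $\Gamma_J\setminus\Gamma_{I\cap J}$, a contradiction.
\end{proof}

\section{Substituting a bipartite graph into a graph}\label{sec:Sub}

We first spread a bipartite graph over a coloured complex. Upper bounds for
the homology then come from the individual faces, and lower bounds from a
cycle. This gives both the passage to gap-free graphs and the formula
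\eqref{eq:intro}.

\subsection{Lifts}
Let $B$ be a bipartite graph with sides $U$ and $C$, and let $\Sigma$ be a
$C$-coloured complex. A {\it lift} of $u\in U$ is a pair $(u,\phi)$ where
$\phi$ is a face of $\Sigma$ whose set of colours is $D(u)$. For a set $F$
of lifts let $\phi(F)$ be the union of their faces. For a set $V$ of lifts
we get a simplicial complex
\[ \Sigma[V]=\{F\sus V\mid \phi(F)\in\Sigma\}. \]

\begin{lemma}\label{lem:upper}
Let $E$ be a finite set disjoint from $V$, and let $\Sigma_e\sus\Sigma$ be
a subcomplex for each $e\in E$. Let
\[ Y=\{F\cup F'\mid F\in\Sigma[V],\ F'\sus E,\
\phi(F)\in\Sigma_e\text{ for all }e\in F'\}. \]
Then $\cH_q(Y)=0$ for $q>\reg_\kr B$. If the $\Sigma_e$ cover $\Sigma$,
then $Y$ is acyclic.
\end{lemma}

\begin{proof}
Label $F\cup F'$ by the face $f=\phi(F)$. Let $C_f$ be the set of colours
of $f$, and let $E_f=\{e\mid f\in\Sigma_e\}$. Each $u\in U$ has at most one
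lift $(u,\phi)$ with $\phi\sus f$. Let $U_f$ consist of those $u$ which
have such a lift in $V$. The sets $F$ with $\phi(F)=f$ correspond to the
sets $A\sus U_f$ with $D(A)=C_f$. So the piece with label $f$ is
\[ T(U_f,C_f)\otimes\cC(2^{E_f}). \]
If $E_f\neq\emptyset$ it has no homology. Otherwise its homology vanishes
above degree $\reg_\kr B$, by Lemma \ref{lem:T}.
\end{proof}

For a chamber $x$ let $\iota_x(u)$ be the lift of $u$ whose face lies
in $x$.

\begin{lemma}\label{lem:lower}
Let $z$ be a cycle of $\Sigma$, and suppose $H_q(T(U',C'))\neq0$. There is
a nonempty set $Z$ of chambers in the support of $z$ with the following
property. If $\Sigma'$ is the subcomplex generated by $Z$, and
$V=\{\iota_x(u)\mid x\in Z,\ u\in U'\}$, then the map
$\cH_q(\Sigma'[V])\to\cH_q(\Sigma[V])$ is nonzero.
\end{lemma}

\begin{proof}
Fix a chamber $y$ with $z(y)\neq0$. Let $Z$ consist of the chambers in the
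support of $z$ which agree with $y$ in all colours outside $C'$. Order $U$,
and order the lifts compatibly. Then each $x\in Z$ gives a chain map
$\iota_x\colon\cC(2^{U'})\to\cC(\Sigma'[V])$. Choose a chain
$\theta\in\cC_q(2^{U'})$ representing a nonzero class in $H_q(T(U',C'))$,
and put
\[ \zeta=\sum_{x\in Z}z(x)\,\iota_x(\theta). \]

We claim $\partial\zeta=0$. Let $A$ be a set occurring in $\partial\theta$.
There is a colour $c\in C'\setminus D(A)$, and $\iota_x(A)$ depends only on
the face $f$ obtained from $x$ by deleting its vertex of colour $c$. Since
$c\in C'$, every chamber in the support of $z$ which contains $f$ is in
$Z$. Grouping terms according to $f$ gives
$\sum_{x\in Z}z(x)\iota_x(A)=0$, and the claim follows.

Let $\cS$ be the set of faces $\iota_y(A)$ with $A\sus U'$ and
$C'\sus D(A)$. Suppose $F\in\Sigma[V]$ contains a member of $\cS$. Then the
face $\phi(F)$ agrees with $y$ in all colours of $C'$. Its other vertices
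lie in $y$ by the definition of $V$. So $\phi(F)\sus y$ and $F\in\cS$.
The faces outside $\cS$ therefore span a subcomplex of $\cC(\Sigma[V])$,
and the quotient is isomorphic to $T(U',C')$. If $x\in Z$ and
$\iota_x(A)\in\cS$, then $x$ agrees with $y$ in the colours of $C'$, and so
$x=y$. Hence $\zeta$ maps to $z(y)\theta$ in this quotient, and is not a
boundary.
\end{proof}

\subsection{Gap-free graphs}

\begin{proposition}\label{pro:gapfree}
For every bipartite graph $B$ with at least one edge there is a gap-free
graph $G$ such that $\reg_\kr G=\reg_\kr B$ for all fields $\kr$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be as in Proposition \ref{pro:JS}. The vertices of $G$ are all
the lifts, and $(u,\phi)$ is adjacent to $(u',\phi')$ if
$\phi\cup\phi'\notin\Sigma$. Since $\Sigma$ is flag,
$\Delta(G)_{|V}=\Sigma[V]$ for every set $V$ of lifts. Lemma
\ref{lem:upper} with $E=\emptyset$ gives $\reg_\kr G\leq\reg_\kr B$, and
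Lemmas \ref{lem:T} and \ref{lem:lower} give the opposite inequality.

Suppose two disjoint edges of $G$ form an induced subgraph. Let
$\phi,\phi'$ and $\psi,\psi'$ be the faces of their endpoints. There are
distinct nonadjacent vertices $a\in\phi$ and $a'\in\phi'$ of $\Sigma$, and
likewise $b\in\psi$ and $b'\in\psi'$. Each of $a,a'$ is equal or adjacent
to each of $b,b'$. Equality is impossible, since for instance $a=b$ would
make $a'$ equal or adjacent to $a$. So $a,b,a',b'$ is a square, a
contradiction.
\end{proof}

\subsection{The substitution}
Let $H$ be a graph on $[n]$, and let $B$ be a bipartite graph with at least
one edge. Let $nB$ be the disjoint union of $n$ copies of $B$, with sides
$[n]\times U$ and $[n]\times C$. Fix an $([n]\times C)$-coloured complex
$\Sigma$ with the properties in Proposition \ref{pro:JS}. A lift of a vertex
$(i,u)$ is said to have {\it type} $i$. For a set $f$ of vertices of
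$\Sigma$ let $f_i$ be its part with colours in $\{i\}\times C$.

\begin{definition}
The vertices of the graph $H[B]$ are the lifts for $nB$ and $\Sigma$. Two
lifts of types $i$ and $j$, with faces $\phi$ and $\phi'$, are adjacent if
$ij$ is an edge of $H$ and $\phi\cup\phi'\notin\Sigma$.
\end{definition}

The type is a graph homomorphism $H[B]\to H$, so $H[B]$ is bipartite if $H$
is. The graph does not depend on the field.

\begin{theorem}\label{thm:sub}
Let $\kr$ be a field and $r=\reg_\kr B$. Then
\[ \reg_\kr H[B]=\max\{\,q+r|W| \mid \cH_q(\Delta(H)_{|W})\neq0\,\}. \]
\end{theorem}

By Hochster's formula this is \eqref{eq:intro}.

\begin{proof}
Let $K=\Delta(H)$. For an independent set $F$ of $H[B]$ put
\[ s(F)=\{i\in[n]\mid \phi(F)_i\notin\Sigma\}. \]
The main point is that $s(F)$ is a face of $K$. Suppose $i,j\in s(F)$ are
adjacent in $H$. Since $\Sigma$ is flag, there are distinct nonadjacent
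vertices $a,a'\in\phi(F)_i$, and likewise $b,b'\in\phi(F)_j$. Since $F$ is
independent, each of $a,a'$ is adjacent to each of $b,b'$. This is a
square in $\Sigma$, which is impossible. So Proposition \ref{pro:over}
applies to every restriction $Y=\Delta(H[B])_{|V}$.

\medskip
{\it The complexes $Y_\sigma$.} Let $\Lambda$ consist of the sets $f$ of
vertices of $\Sigma$ such that $f_i\in\Sigma$ for all $i$, and
$f_i\cup f_j\in\Sigma$ for all edges $ij$ of $H$. This is a coloured
complex containing $\Sigma$, and it has the same lifts as $\Sigma$.

Fix $\sigma\in K$. Let $\Lambda^\sigma$ be the restriction of $\Lambda$ to
the colours in $([n]\setminus\sigma)\times C$. Write $V=V^\sigma\cup E$,
where $E$ consists of the lifts with type in $\sigma$ and $V^\sigma$ of the
others. For $e\in E$ of type $j$ and with face $\phi$, let
\[ \Lambda_e=\{f\in\Lambda^\sigma\mid f_i\cup\phi\in\Sigma
\text{ for all neighbours $i$ of $j$ in $H$}\}. \]
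There are no edges of $H[B]$ within $E$, since $\sigma$ is independent in
$H$. As $\Sigma$ is flag, we get
\begin{equation}\label{eq:Ysigma}
Y_\sigma=\{F\cup F'\mid F\in\Lambda^\sigma[V^\sigma],\ F'\sus E,\
\phi(F)\in\Lambda_e\text{ for all }e\in F'\}.
\end{equation}
This is a complex as in Lemma \ref{lem:upper}, for the disjoint union of
$n-|\sigma|$ copies of $B$. In particular $Y_\emptyset=\Lambda[V]$.

\medskip
{\it The upper bound.} Suppose $\cH_m(Y)\neq0$. By Proposition
\ref{pro:over}a we have $m=a+b$, where $\cH_a(\lk_K\sigma)\neq0$ and
$\cH_b(Y_\sigma)\neq0$ for some $\sigma\in K$. Lemma \ref{lem:upper} gives
$b\leq r(n-|\sigma|)$. Lemma \ref{lem:link} gives $q\geq a$ and $W$ with
$|W|\geq n-|\sigma|$ and $\cH_q(K_{|W})\neq0$. Hence $m\leq q+r|W|$.

\medskip
{\it The lower bound.} Suppose $\cH_q(K_{|W})\neq0$. Choose $U'$ and $C'$
with $H_r(T(U',C'))\neq0$. Since $r\geq1$, the set $U'$ is nonempty. The
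complex $T(W\times U',W\times C')$ of $nB$ is the tensor product of $|W|$
copies of $T(U',C')$, so it has homology in degree $r|W|$.

A cycle of $\Sigma$, extended by zero, is a cycle of $\Lambda$. Apply
Lemma \ref{lem:lower} to $\Lambda$, this cycle, and the pair
$(W\times U',W\times C')$. We get a set $Z$ of chambers, generating a
subcomplex $\Sigma'\sus\Sigma$, and a set $V$ of lifts with types in $W$,
such that
\begin{equation}\label{eq:nonzero}
\cH_{r|W|}(\Sigma'[V])\longrightarrow\cH_{r|W|}(\Lambda[V])
\quad\text{is nonzero.}
\end{equation}
Take $Y=\Delta(H[B])_{|V}$ for this set $V$. Then $s$ maps $Y$ to $K_{|W}$.
For $\sigma\in K_{|W}$ let
\[ Y'_\sigma=\{F\in Y\mid \phi(F\cap V^\sigma)\in\Sigma'\}. \]
These are subcomplexes of the $Y_\sigma$, they increase with $\sigma$, and
$Y'_\emptyset=\Sigma'[V]$.

We claim that $Y'_\sigma$ is acyclic for $\sigma\neq\emptyset$. It is given
by \eqref{eq:Ysigma}, with $\Lambda^\sigma$ and the $\Lambda_e$ replaced by
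their intersections with $\Sigma'$. A face $f$ of
$\Sigma'\cap\Lambda^\sigma$ lies in some chamber $x\in Z$. Choose
$j\in\sigma$ and $u\in U'$. The lift $e=\iota_x(j,u)$ is in $E$, and
$f\in\Lambda_e$ since $x\in\Sigma$. So the complexes $\Sigma'\cap\Lambda_e$
cover $\Sigma'\cap\Lambda^\sigma$, and the claim follows from Lemma
\ref{lem:upper}.

By \eqref{eq:nonzero} and Proposition \ref{pro:over}b, applied to $K_{|W}$,
we conclude that $\cH_{q+r|W|}(Y)\neq0$.
\end{proof}

\begin{example}
Let $H$ and $B$ both be a single edge. There are two colours, and we may
take for $\Sigma$ a hexagon coloured alternately. The lifts are its six
vertices, and the edges of $H[B]$ are the three pairs of opposite vertices.
So the regularity is $3=1+1\cdot2$.
\end{example}

\section{Dependence on the characteristic}\label{sec:Char}

\subsection{The inductive procedure}
We start from the construction of Dalili and Kummini \cite{DK}. Let $M$ be
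a triangulation of the space obtained by attaching a disc to a circle by a
map of degree $p$. Over $\kr$ it is acyclic if and only if $\chr\kr\neq p$.
Let $H$ be the bipartite graph whose sides are the vertices and the facets
of $M$, where a vertex is adjacent to the facets not containing it. Let $N$
be the number of vertices of $H$.

A set of vertices of $M$ has all the facets as neighbours precisely when
it is not a face of $M$. So Lemma \ref{lem:T} gives
\begin{equation}\label{eq:seed}
\cH_q(\Delta(H))\cong\tilde H_{q-2}(M;\kr).
\end{equation}
Let $B_0$ be a single edge, and define bipartite graphs inductively by
\[ B_{t+1}=H[B_t]. \]

\begin{proof}[Proof of the Main Theorem]
Let $r_t=\reg_\kr B_t$, so $r_0=1$. If $\chr\kr=p$, then by \eqref{eq:seed}
the full vertex set of $H$ occurs as a set $W$ in Theorem \ref{thm:sub}.
Hence $r_{t+1}\geq Nr_t$, and $r_t\geq N^t$.

If $\chr\kr\neq p$, only sets with $|W|\leq N-1$ occur. If $W$ is nonempty
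then $\Delta(H)_{|W}$ is not the full simplex, so $q<|W|$. Hence
$r_{t+1}\leq N-2+(N-1)r_t$, that is
\[ r_{t+1}+1\leq(N-1)(r_t+1). \]
This gives $r_t<2(N-1)^t$. Proposition \ref{pro:gapfree} turns $B_t$ into a
gap-free graph with the same regularities. For $p=2$ take the triangulation
of the real projective plane with six vertices and ten facets.
\end{proof}

\begin{example}
For this triangulation of the projective plane we find the exact values.
When $W$ meets both sides of $H$, the group $\cH_q(\Delta(H)_{|W})$ is
$\tilde H_{q-2}$ of a subcomplex of $M$. So $q\leq4$, and $q=4$ occurs only
for $|W|=16$ in characteristic two. Removing one facet leaves a M\"obius
band, which gives $|W|=15$ and $q=3$ over every field. Thus
$r_{t+1}=16r_t+4$ in characteristic two and $r_{t+1}=15r_t+3$ otherwise, so
\[ \reg_\kr B_t=\begin{cases}(19\cdot16^t-4)/15 & \chr\kr=2,\\
(17\cdot15^t-3)/14 & \chr\kr\neq2.\end{cases} \]
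\end{example}

\subsection{Consequences}
The following shows that property 3 of Section \ref{sec:Pre} is
asymptotically the only relation between the regularities over different
fields.

\begin{corollary}\label{cor:profile}
Let $a_0\geq0$, and $a_p\geq a_0$ for each prime $p$, be real numbers with
$a_p=a_0$ for all but finitely many $p$. Let $\epsilon>0$. For all
sufficiently large $m$ there is a bipartite graph $G$, and also a gap-free
graph $G$, with
\[ \left|\tfrac1m\reg_\kr G-a_{\chr\kr}\right|<\epsilon
\quad\text{for all fields }\kr. \]
\end{corollary}

\begin{proof}
Let $\delta>0$. For each prime with $a_p>a_0$ choose a bipartite graph
$G_p$ whose regularity is $d_p>0$ in characteristic $p$, and at most
$\delta d_p$ otherwise. Let $G$ be the disjoint union of
$\lfloor ma_0\rfloor+1$ edges and $\lfloor m(a_p-a_0)/d_p\rfloor$ copies of
each $G_p$. By additivity $\reg_\kr G$ differs from $ma_{\chr\kr}$ by at
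most
\[ 1+\sum_p d_p+\delta m\sum_p(a_p-a_0). \]
This is less than $\epsilon m$ for small $\delta$ and large $m$. For the
gap-free graph use Proposition \ref{pro:gapfree}.
\end{proof}

Let $\cW(G)$ be the right-angled Coxeter group with nerve $\Delta(G)$. It
is generated by one involution for each vertex of $G$, and two of these
commute if the vertices are not adjacent. It is hyperbolic if and only if
$G$ is gap-free \cite[Ch.~12]{Da}. By \cite{CKV} its virtual cohomological
dimension is
\[ \vcd\cW(G)=\max_\kr\,\reg_\kr G. \]
By \cite[Sec.~8.5]{Da}, tensored with $\QQ$, its rational dimension
$\vcd_\QQ\cW(G)$ is the largest $q$ such that
$\tilde H^{q-1}(\Delta(G)_{|W};\QQ)\neq0$ for the complement $W$ of some
face. In particular $\vcd_\QQ\cW(G)\leq\reg_\QQ G$.

\begin{corollary}\label{cor:Cox} \
\begin{itemize}
\item[a.] For every $t$ there is a hyperbolic right-angled Coxeter group
$\cW$ with $\vcd\cW\geq16^t$ and $\vcd_\QQ\cW<2\cdot15^t$.
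\item[b.] For every $\ell$ and $\epsilon>0$ there are infinite hyperbolic
right-angled Coxeter groups $\cW_1,\ldots,\cW_\ell$ with
\[ \vcd(\cW_1\times\cdots\times\cW_\ell)\leq(1+\epsilon)\min_i\vcd\cW_i. \]
\end{itemize}
\end{corollary}

\begin{proof}
Part a follows from the Main Theorem with $p=2$. For part b take distinct
primes $p_1,\ldots,p_\ell$ and a small $\delta>0$. For large $m$, Corollary
\ref{cor:profile} gives gap-free graphs $G_i$ whose regularity is within
$\delta m$ of $m$ in characteristic $p_i$, and less than $\delta m$
otherwise. Then $\vcd\cW(G_i)\geq(1-\delta)m$. The product of these groups
is the group of the disjoint union of the $G_i$. This graph has regularity
at most $(1+\ell\delta)m$ over every field.
\end{proof}

We return to the letterplace ideal $L(2,P)$ of a poset $P$, generated by
the monomials $x_{1,a}x_{2,b}$ with $a\leq b$. Its regularity does not
depend on the field \cite[Sec.~1]{DFN}. Below a fixed multidegree the
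situation is very different. We say that $R\sus[2]\times P$ occurs in the
$j$-linear strand if $\beta_{|R|-j,R}(L(2,P))\neq0$.

\begin{corollary}
Let $p$ and $N$ be as in the Main Theorem. For each $t$ there are a poset
$P$ and a multidegree $R$ such that:
\begin{itemize}
\item In characteristic $p$, the multidegree $R$ occurs in a $j$-linear
strand of $L(2,P)$ with $j>N^t$.
\item In other characteristics, no multidegree contained in $R$ occurs in
a $j$-linear strand with $j>2(N-1)^t$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $B_t$ have sides $U$ and $C$. Order $P=U\cup C$ by letting $u<c$ when
$uc$ is an edge. Let $U'\cup C'$ be a set of vertices where the regularity
of $B_t$ in characteristic $p$ is attained, and let
$R=\{1\}\times U'\cup\{2\}\times C'$. The generators of $L(2,P)$ supported
in $R$ are the edges of $B_t$ within $U'\cup C'$. The statements follow by
Hochster's formula.
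\end{proof}

\subsection{Projective dimension}
The length of the resolution admits no analogue of the Main Theorem. The
following elementary observation may well be known. We write $\pd_\kr G$
for the projective dimension of $S/I(G)$.

\begin{proposition}\label{pro:pd}
If $G$ has an edge, then $\pd_\kr G<2\pd_{\kr'}G$ for all fields $\kr$ and
$\kr'$.
\end{proposition}

\begin{proof}
Write $\pd_\kr G=|W|-q$ with $\cH_q(\Delta(G)_{|W})\neq0$. Then $W$ is
nonempty, so $q\geq1$. Let $A$ be a facet of $\Delta(G)_{|W}$, and label
each face $F$ by $F\setminus A$. The piece with label $A'$ is a shift of
$\cC(2^E)$, where $E$ consists of the vertices of $A$ with no neighbour in
$A'$. So $E$ is empty for some $A'$, and any facet containing this $A'$ is
disjoint from $A$.

Thus some facet has at most $|W|/2$ vertices, and the edge ideal of the
subgraph induced on $W$ has a minimal prime of height at least $|W|/2$.
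Projective dimension does not increase on passing to an induced subgraph,
so $\pd_{\kr'}G\geq|W|/2$.
\end{proof}

\begin{remark}
The graphs $B_t$ are very large, and we have not tried to optimize the
exponent $\log N/\log(N-1)$. Their regularity tends to infinity over every
field. We do not know whether $\reg_\kr G$ is bounded by some function of
$\reg_\QQ G$. By the Main Theorem such a function cannot be linear.
\end{remark}

\end{document}
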